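\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{slashed}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\ub}{{\underline{u}}}
\newcommand{\Hb}{\underline{H}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\omb}{\underline{\omega}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\nabs}{\slashed{\nabla}}
\newcommand{\slg}{\slashed{g}}
\newcommand{\dk}{\mathfrak{d}}
\newcommand{\chib}{\underline{\chi}}
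\newcommand{\hch}{\widehat{\chi}}
\newcommand{\hchb}{\widehat{\underline{\chi}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sdiv}{div}
\newcommand{\trch}{\tr\chi}
\newcommand{\trchb}{\tr\chib}
\newcommand{\trcht}{\widetilde{\trch}}
\newcommand{\trchbt}{\widetilde{\trchb}}
\newcommand{\etab}{\underline{\eta}}
\newcommand{\bb}{\underline{\beta}}
\newcommand{\ab}{\underline{\alpha}}
\newcommand{\bbb}{\underline{b}}
\newcommand{\bF}{{}^{(F)}\!\beta}
\newcommand{\bbF}{{}^{(F)}\!\underline{\beta}}
\newcommand{\rhoF}{{}^{(F)}\!\rho}
\newcommand{\siF}{{}^{(F)}\!\sigma}
\newcommand{\Asl}{\slashed{A}}
\newcommand{\Psisl}{\slashed{\Psi}}
\newcommand{\Psit}{\widetilde{\Psi}}
\newcommand{\Phib}{\underline{\Phi}}
\newcommand{\fb}{\underline{f}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}_*}
\newcommand{\Sph}{\mathbb{S}^2}
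\newcommand{\af}{a^{\frac12}}
\newcommand{\afd}{a^{-\frac12}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\allowdisplaybreaks[3]
\title{A short proof of trapped surface formation for the Einstein--Maxwell--charged scalar field system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of the theorem of Shen and Wan on scale-critical semi-global existence and trapped surface formation for the Einstein--Maxwell--charged scalar field system, with no symmetry. Let $a$ be the size of the pulse and $u$ the outgoing optical function. Multiplying the metric by $a|u|^{-2}$ turns the problem into a small data problem, on a bounded rectangle, for a symmetric hyperbolic system with polynomial coefficients. Existence then follows from one unweighted energy estimate under one bootstrap assumption, and no elliptic estimate is needed. The decay rates of all components are read off afterwards.

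{\centering\subsubsection*{\small Keywords}}
\small\noindent double null foliation, Einstein--Maxwell--charged scalar field, conformal field equations, short pulse, trapped surface formation.
\end{abstract}
\tableofcontents

\section{Introduction}
Shen and Wan \cite{SW} proved that a short pulse of gravitational, electromagnetic or charged scalar radiation, sent in from past null infinity, creates a trapped surface. Their theorem carries the vacuum results of Christodoulou \cite{Chr}, An--Luk \cite{AnLuk} and An \cite{An} over to the \emph{Einstein--Maxwell--charged scalar field (EMCSF) system}. Almost all of the work lies in showing that the solution exists long enough. In this paper we reduce that step to a standard small data estimate.

\subsection{Einstein--Maxwell--charged scalar field system}
The unknowns are a Lorentzian metric $\g$ in $1+3$ dimensions with connection $\D$, a real $1$--form $\A$, and a complex function $\psi$. Given a constant $\ef>0$, put $\F=d\A$ and $\Psi=d\psi+i\ef\A\psi$. With $\dag$ denoting complex conjugation, the equations are
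\begin{equation}\label{EMCSF}
\begin{gathered}
\Ric_{\mu\nu}=2\Re(\Psi_\mu\Psi_\nu^\dag)+2\F_{\mu\la}{\F_\nu}^\la-\tfrac12\g_{\mu\nu}\F_{\kappa\la}\F^{\kappa\la},\\
\D^\mu\F_{\mu\nu}=-\ef\,\Im(\psi\Psi_\nu^\dag),\qquad (\D^\mu+i\ef\A^\mu)\Psi_\mu=0.
\end{gathered}
\end{equation}

\subsection{Trapped surface formation}
\subsubsection{Einstein vacuum equations}
The short pulse method of \cite{Chr} was simplified by Klainerman--Rodnianski \cite{KR} and made scale-critical in \cite{AnLuk}. An \cite{An} proved a scale-critical result from past null infinity without elliptic estimates, by attaching to each quantity a signature that predicts its decay. Chen--Klainerman \cite{CK} gave a proof in a geodesic foliation.

Two vacuum papers are especially close to ours. Reiterer--Trubowitz \cite{RT} write the equations in double null gauge as a symmetric hyperbolic system for the frame, the connection and the curvature. They combine this with an anisotropic scaling and an expansion in $1/u$. Carruth \cite{Car} shows that a boost and a dilation make short pulse data small, and obtains trapped surfaces in a finite region from Rendall's local existence theorem. Our treatment of the large parameter rests on the same scaling.

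\subsubsection{Einstein equations coupled with matter fields}
Trapped surfaces have been constructed with a Maxwell field \cite{Yu,AnAth}, with a real scalar field \cite{LL,ZHV}, and with a Yang--Mills field \cite{AMY}. For \eqref{EMCSF}, the spherically symmetric case is treated in \cite{AnLim} and the general case in \cite{SW}. Giorgi--Shen--Wan \cite{GSW} adapt \cite{SW} to scalar fields with a potential, in a finite region. We know of no other proof of the theorem of \cite{SW}.

\subsection{Rough version of the main theorem}
\begin{thm}[Shen--Wan \cite{SW}, first version]\label{rough}
Let $a$ be large and $\ef$ small, independently of each other. Prescribe Minkowskian data on $\ub=0$. On $u=u_\infty$, let the shear, the Maxwell radiation and the scalar field be bounded by $\af|u_\infty|^{-1}$, together with sufficiently many derivatives. Then the solution of \eqref{EMCSF} exists for $u_\infty\le u\le-\frac a4$ and $0\le\ub\le1$, with estimates uniform in $u_\infty$. If enough energy enters from every direction, the final sphere is trapped.
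\end{thm}
The precise statements are Theorems \ref{main} and \ref{trapped}. The latter also gives the mass and the charge. A few points of the statement printed in \cite{SW} need correction, and Remark \ref{corrections} lists them.

\subsection{Main difficulty and new ingredients}
In the original variables, every component has its own powers of $a$ and $|u|$. Moreover, the matter fields must be controlled with one more derivative than the curvature. In \cite{SW} this leads to a hierarchy of weighted energy estimates, to renormalized curvature components, and to elliptic--transport estimates for the Ricci coefficients at top order. The following three steps replace all of these.

\subsubsection{Change of variables}
Let $\ep=\afd$ and $x=a/|u|$, and replace $(\g,\A,\psi)$ by
\[
g=\ep^2x^2\g,\qquad A=\ep\A,\qquad \phi=x^{-1}\psi.
\]
The region of interest now lies in $\{0<x\le4,\ 0\le\ub\le1\}$, and \emph{all} unknowns have the same size $O(\ep)$. The coupling constant becomes $q=\ef/\ep$. It is large, but it occurs only to the first power and only in front of nonlinear terms. The problem is therefore perturbative as soon as $(1+q)\ep=\afd+\ef$ is small.

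\subsubsection{Regularity at past null infinity}
To be uniform in $u_\infty$, the equations must not contain $x^{-1}$. We follow Friedrich \cite{Fr81} and divide the Weyl tensor by $x$. The scalar equation in \eqref{EMCSF} is not conformally invariant, so singular terms could remain. They cancel because our conformal factor is itself an optical function. This short computation, Proposition \ref{conformal}, is the main point of the paper.

\subsubsection{No loss of derivatives}
We add the spacetime covariant derivatives of the matter fields to the unknowns, as Friedrich \cite{Fr91} did for gauge fields and H\"ubner \cite{Hub} for conformally coupled scalar fields. Commuting such derivatives produces curvature, and no derivatives of Ricci coefficients. Thus all unknowns are estimated in the same Sobolev space. The energy estimate is the usual one for doubly null systems; compare \cite{CCW}.

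\medskip
From \cite{SW} we keep the notation and the gauge $\A_4=0$, but we use none of its estimates. The trapping argument is that of \cite{Chr}, and mass and charge are computed as in \cite{SW}. We quote only standard geometric identities, the Sobolev and Moser inequalities on $\Sph$, and local existence (Theorem \ref{local}).

\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{secsetup} introduces the variables.
\item Section \ref{secmain} states the main theorem and deduces it from four intermediate results.
\item Sections \ref{seceq}--\ref{secdecay} prove these four results.
\item Section \ref{secconcl} treats trapping, mass and charge, and Section \ref{secscaling} rescales the result.
\end{itemize}

\section{Geometric setup}\label{secsetup}
\subsection{Double null foliation}\label{secdn}
Let $\gamma$ be the metric of the unit sphere $\Sph\subset\mathbb{R}^3$. For $u_\infty<-\frac a4$ we work on
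\[
\VV=\{(u,\ub,\theta)\}=[u_\infty,-\tfrac a4]\times[0,1]\times\Sph,
\]
with a metric of the form
\[
\g=-2\Om^2(du\otimes d\ub+d\ub\otimes du)+\slg_{AB}(d\theta^A-\bbb^Adu)\otimes(d\theta^B-\bbb^Bdu).
\]
The level sets $H_u$ and $\Hb_\ub$ meet in spheres $S_{u,\ub}$. We write $\nabs$ and $\sdiv$ for the connection and the divergence of $\slg$, and $\nabs_3,\nabs_4$ for the projected derivatives along $e_3=\Om^{-1}(\pa_u+\bbb)$ and $e_4=\Om^{-1}\pa_\ub$. The Ricci coefficients are
\begin{gather*}
\chi_{AB}=\g(\D_Ae_4,e_B),\qquad \eta_A=\tfrac12\g(\D_3e_4,e_A),\qquad \om=-\tfrac12e_4\log\Om,\\
\chib_{AB}=\g(\D_Ae_3,e_B),\qquad \etab_A=\tfrac12\g(\D_4e_3,e_A),\qquad \omb=-\tfrac12e_3\log\Om,
\end{gather*}
and $\zeta=\frac12(\eta-\etab)$. A hat denotes the traceless part. The components of the Weyl tensor $\W$ and of the matter fields are
\begin{gather*}
\alpha_{AB}=\W_{A4B4},\quad \beta_A=\tfrac12\W_{A434},\quad \rho=\tfrac14\W_{3434},\\
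\ab_{AB}=\W_{A3B3},\quad \bb_A=\tfrac12\W_{A334},\quad \sigma=\tfrac14{}^*\W_{3434},\\
\bF_A=\F_{A4},\quad \bbF_A=\F_{A3},\quad \rhoF=\tfrac12\F_{34},\quad \siF=\tfrac12{}^*\F_{34},\quad \Asl_B=\A_B,\quad \Psisl_B=\Psi_B.
\end{gather*}
We also set
\begin{equation}\label{tildes}
\trcht=\trch-\frac2{|u|},\qquad \trchbt=\trchb+\frac2{\Om(|u|+\ub)},\qquad \Psit_3=\Psi_3-\frac{\psi}{\Om|u|}.
\end{equation}
The gauge is fixed by $\A_4=0$ everywhere, $\Om=1$ on $H_{u_\infty}\cup\Hb_0$, and $\bbb=0$, $\A=0$ on $\Hb_0$. The data are \emph{Minkowskian along $\ub=0$} if on $\Hb_0$ we have $\slg=|u|^2\gamma$ and $\chi=-\chib=|u|^{-1}\slg$, while the other Ricci coefficients and $\F,\psi,\Psi$ vanish.

We record three of the standard null structure equations:
\begin{align}
\nabs_4\hch+\trch\,\hch&=-2\om\hch-\alpha,\label{shear}\\
\pa_\ub(\Om^{-1}\trch)&=-\tfrac12(\trch)^2-\FF,\label{ray}\\
\pa_\ub(\Om\trchb)&=\Om^2\big(-\tfrac12\trch\trchb+\EE\big).\label{cross}
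\end{align}
Here, with $\mathbf{R}=2|\Psisl|^2-2\Re(\Psi_3\Psi_4^\dag)$ the scalar curvature,
\[
\FF=|\hch|^2+2|\bF|^2+2|\Psi_4|^2,\qquad \EE=2\rho-\hch\cdot\hchb+2\sdiv\etab+2|\etab|^2+\tfrac13\mathbf{R}.
\]

\subsection{Conformal variables}
Put
\[
\ep=\afd,\qquad q=\frac{\ef}{\ep},\qquad \tau=\ep+\ef=(1+q)\ep,\qquad x=\frac a{|u|},\qquad \La=\ep x=\frac{\af}{|u|}.
\]
Then $x$ ranges over $[x_0,4]$, where $x_0=a/|u_\infty|$, and $\ep^2x=|u|^{-1}$. Define
\[
g=\La^2\g,\qquad A=\ep\A,\qquad \phi=x^{-1}\psi,\qquad n=dx.
\]
Let $\nab$, $R$ and $W$ be the connection, Riemann tensor and Weyl tensor of $g$, with the convention $[\nab_\mu,\nab_\nu]\xi_\la=R_{\mu\nu\la\kappa}\xi^\kappa$. From now on indices are raised with $g$. Let $D=\nab+iqA$ on $\phi$ and its derivatives, and $D=\nab$ on real tensors. We introduce
\begin{equation}\label{tensors}
N=x^{-1}\nab n,\quad Y=x^{-1}W,\quad F=dA,\quad G=\nab F,\quad V=D\phi,\quad Z=DV+\phi N.
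\end{equation}
The derivative index comes first. Since $x$ is optical, $n$ is null and $N_{\mu\nu}n^\nu=0$.

\subsection{The frame}
Use $(x,\ub,\theta)$ as coordinates, and set
\[
X_+=\Om^{-2}\pa_\ub=-2n^\sharp,\qquad X_-=\pa_x+B,\qquad B=\La^{-2}\bbb.
\]
These vectors are null, and $g(X_+,X_-)=-2$. The sphere has no global frame, so we use three tangent vectors instead of two. The rotation fields $\Theta_1,\Theta_2,\Theta_3$ of $\Sph$ satisfy
\[
\Theta_j\otimes\Theta_j=\gamma^{-1},\qquad \gamma(\Theta_j,\Theta_k)=\delta_{jk}-\theta_j\theta_k.
\]
Here and below, $j,k,l$ label these three fields and are summed when repeated. On $\ub=0$ the metric induced by $g$ on the spheres is $\ep^{-2}\gamma$. We put $X_j=\ep\Theta_j$ there, and extend $X_j$ as a vector tangent to the spheres by requiring the tangential part of $\nab_{X_+}X_j$ to vanish. This transport is an isometry, so everywhere
\begin{equation}\label{parseval}
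g^{-1}=-\tfrac12(X_+\otimes X_-+X_-\otimes X_+)+X_j\otimes X_j,\qquad g(X_j,X_k)=\delta_{jk}-\theta_j\theta_k.
\end{equation}

For the conformal variables, Greek indices run over $\{+,-,1,2,3\}$ and denote evaluation on the $X_\mu$. All components are thus globally defined functions. By \eqref{parseval}, contractions are computed as in a null frame. Note that $n_-=1$ and $n_+=n_j=A_+=N_{+\mu}=0$.

Let $\Ga_{\mu\nu\la}=g(\nab_{X_\mu}X_\nu,X_\la)$. We have
\begin{equation}\label{gauge}
\Ga_{\mu+\nu}=-2xN_{\mu\nu},\qquad \Ga_{\mu\nu\pm}=-\Ga_{\mu\pm\nu},\qquad \Ga_{+jk}=0,\qquad \Ga_{--k}=0.
\end{equation}
The last identity holds because $X_-$ is proportional to the gradient of $\ub$. Computing $[X_+,X_-]$ and $[X_+,X_j]$ once in coordinates and once with \eqref{gauge}, we find
\begin{gather}
X_-(\Om^2)=-x\Om^2N_{--},\quad \pa_\ub B=\Om^2(\Ga_{+-k}+2xN_{-k})X_k,\quad \pa_\ub X_j=2x\Om^2N_{jk}X_k,\label{frameeq}\\
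\Ga_{+-k}=2xN_{-k}+4X_k\log\Om.\label{lapse}
\end{gather}

\begin{df}\label{dfU}
The unknown $U$ is the list of functions
\[
\Om^2-1,\quad B,\quad X_j,\quad \Ga_{jkl},\quad \Ga_{-jk},\quad \Ga_{j-k},\quad \Ga_{+-k},
\]
together with the components of $A,\phi,N,V,F,Z,G,Y$. Here $B$ and $X_j$ are regarded as $\mathbb{R}^3$--valued functions. We omit $A_+$, $N_{+\mu}$ and the components that vanish by antisymmetry, and we identify components related by index symmetries.

The symbol $\QQ$ stands for any polynomial in $U$ and $U^\dag$ with no constant or linear terms. Its coefficients may be polynomials in $(x,\theta)$, but they may not depend on $a$, $\ef$ or $u_\infty$. The symbol $\mathcal{L}$ stands for a linear form with such coefficients.
\end{df}

\subsection{Weights and levels}
\begin{df}\label{dflevel}
We assign the following \emph{weights} $w$, which add under products:
\[
\begin{array}{c|c|c|c|c}
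 & n & x,\ g,\ A,\ \phi,\ N & V,\ F,\ \Ga & Z,\ G,\ Y\\ \hline
w & -1 & 0 & 1 & 2
\end{array}
\]
The \emph{level} $\ell$ of a component is its weight, plus the number of its indices equal to $-$, minus the number equal to $+$. We give level $0$ to $\Om^2-1$ and $X_j$, and level $1$ to $B$.

We write $\QQ_m$ for any linear combination, with numerical coefficients, of contracted products of the objects in the table and their conjugates. Each product is required to have weight at most $m$, and at least two factors other than $x,g,n$.
\end{df}
The components of a $\QQ_m$ are of the form $\QQ$. Every nonzero component of an object in the table has $0\le\ell\le4$. Level $4$ occurs only for $Z_{--}$, $G_{--j}$ and $Y_{-j-k}$. The level $0$ components of $Z,G,Y$ are
\begin{equation}\label{free}
Z_{++},\qquad G_{++j},\qquad Y_{+j+k},
\end{equation}
and we call them \emph{free}. The level is essentially twice the signature of \cite{An}. It plays no role in the energy estimate.

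\subsection{Return to the original variables}
The vectors $e_j=\La X_j$ satisfy $e_j\otimes e_j=\slg^{-1}$ and $\nabs_4e_j=0$. We always write them with a letter index, and reserve $e_3,e_4$ for the null pair
\[
e_4=\Om X_+,\qquad e_3=\Om^{-1}\La^2X_-.
\]
We have $\W=x\La^{-2}Y$, $\F=x\La^{-1}F$, $\A=x\La^{-1}A$ and $\psi=x\phi$. Moreover $\Psi_4,\Psisl,\Psit_3$ are the components of $xV$. This gives the following rule for $Y,F,A,\phi,V$:
\begin{equation}\label{dict1}
\text{original component}=x\La^\ell\times(\text{a power of }\Om)\times(\text{conformal component of level }\ell).
\end{equation}
The conformal change of the connection and \eqref{frameeq} give
\begin{equation}\label{dict2}
\begin{gathered}
\chi_{jk}=-2\Om xN_{jk},\qquad \eta_j=-x\La N_{-j},\qquad \Om\omb=\tfrac14x\La^2N_{--},\\
\Om\chib_{jk}=\La^2\Ga_{j-k}-|u|^{-1}\slg_{jk},\qquad \etab_j=\tfrac12\La\Ga_{+-j}.
\end{gathered}
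\end{equation}

\section{Main theorem}\label{secmain}
\subsection{Fundamental norms}
For functions, $H^s$ and $C^1$ refer to $(\Sph,\gamma)$ at fixed $(x,\ub)$. For a tensor $\xi$ tangent to the spheres, we put $\dk=|u|\nabs$ and
\[
\|\xi\|_m=\sum_{i\le m}|u|^{-1}\|\dk^i\xi\|_{L^2(S_{u,\ub})}.
\]
There is an absolute constant $c>0$ such that, for $s\in\{6,10\}$ and $m\le s$,
\begin{equation}\label{equiv}
\max_j\|\ep^{-1}X_j-\Theta_j\|_{H^s}\le c\quad\Longrightarrow\quad \|\xi\|_m\simeq\sum_{j_1,\dots,j_r}\|\xi(e_{j_1},\dots,e_{j_r})\|_{H^m}.
\end{equation}
Indeed, $|u|e_j=\ep^{-1}X_j$. So the hypothesis makes the metric $|u|^{-2}\slg$ and the vectors $|u|e_j$ close in $H^s$ to $\gamma$ and $\Theta_j$, and the two connections differ by a tensor that is small in $H^{s-1}$. In particular, $\|\xi\|_2$ then controls $\sup|\xi|$.

\subsection{Statement of the main theorem}
\begin{thm}\label{main}
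For every $C_0\ge1$ there are $a_0,e_0>0$ with the following property. Let $a>a_0$, $0<\ef<e_0$ and $u_\infty<-\frac a4$. Consider smooth characteristic data for \eqref{EMCSF} that are Minkowskian along $\ub=0$ and satisfy
\begin{equation}\label{hyp}
\sum_{i\le10,\,k\le2}\afd|u_\infty|\,\big\|\nabs_4^k(|u_\infty|\nabs)^i(\hch,\bF,\psi)\big\|_{L^\infty(S_{u_\infty,\ub})}\le C_0,\qquad 0\le\ub\le1.
\end{equation}
Then \eqref{EMCSF} has a unique smooth solution in $\VV$ with these data. On every sphere $S_{u,\ub}\subset\VV$,
\begin{equation}\label{bounds}
\begin{gathered}
\|\hch,\alpha,\bF,\nabs_4\bF,\Psi_4,\psi,\Asl\|_4\lesssim\frac{\af}{|u|},\qquad
\|\beta,\eta,\etab,\zeta,\hchb,\Psi_3,\bbb\|_4\lesssim\frac{\af}{|u|^2},\\
\|\trcht,\om,\log\Om,\A_3\|_4\lesssim\frac a{|u|^2},\qquad
\|\rho,\sigma,\omb,\trchbt\|_4\lesssim\frac a{|u|^3},\\
\|\bb\|_4\lesssim\frac{a^{\frac32}}{|u|^4},\qquad \|\ab\|_4\lesssim\frac{a^2}{|u|^5},\\
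\|\rhoF,\siF,\Psisl\|_4\lesssim\frac{\tau a}{|u|^2},\qquad
\|\bbF,\Psit_3\|_4\lesssim\frac{\tau a^{\frac32}}{|u|^3},
\end{gathered}
\end{equation}
where $\tau=\afd+\ef$. The same bounds hold pointwise. The implicit constants depend only on $C_0$.
\end{thm}
From now on $\tau$ is assumed small in terms of $C_0$.

\begin{rk}\label{corrections}
Theorem 3.1 of \cite{SW} assumes \eqref{hyp} with $C_0=1$ and $k\le4$. It asserts existence, uniqueness, pointwise bounds contained in \eqref{bounds}, and bounds for three norms $\mathcal{G},\mathcal{W},\mathcal{T}$. We derive the last of these in Corollary \ref{swnorms}. We read that theorem with the following corrections.
\begin{enumerate}
\item Maxwell's equation is printed there with $2\ef$ in place of $\ef$. With the constant $\kappa\ef$, the total energy-momentum tensor has divergence $2(\kappa-1)\ef\,\Im(\psi\Psi^{\mu\dag})\F_{\mu\nu}$. So the contracted Bianchi identity requires $\kappa=1$. One may instead keep $2\ef$ and double the energy-momentum tensor of $\psi$. That system is \eqref{EMCSF} for $\sqrt2\,\psi$, so it is covered too. Our a priori estimates do not depend on the value of $\kappa$.
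\item In \cite{SW}, $\trchbt$ is defined with $|u|$ in place of $|u|+\ub$. In Minkowski space that quantity equals $2\ub/(|u|(|u|+\ub))$, which is not $O(a|u|^{-3})$ when $|u|\gg a$. Definition \eqref{tildes} subtracts the exact Minkowskian value. The two versions of the bound are equivalent when $|u|\simeq a$.
\item In the norms, $\Asl$ has signature $0$ and $\A_3$ has signature $\frac12$, in agreement with the pointwise bounds of \cite{SW}; the table there interchanges them. The weight in the flux of $\hchb$ is taken inside the integral, as in Section 8 of \cite{SW}.
\end{enumerate}
\end{rk}

\subsection{Main intermediate results}
The next four statements concern a smooth solution, with data as in Theorem \ref{main}, defined for $x_0\le x<x_*$ and $0\le\ub\le1$, where $x_*\le4$.

\begin{thm}\label{M1}
There are real vectors $\Phi,\Phib$ and constant matrices $M^j$ such that
\begin{equation}\label{system}
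\begin{aligned}
(\pa_x+B)\Phi&=M^jX_j\Phib+f,\\
\pa_\ub\Phib&=\Om^2(M^j)^TX_j\Phi+\fb,
\end{aligned}
\qquad\quad f,\ \fb=\mathcal{L}+\QQ+q\QQ.
\end{equation}
The entries of $(\Phi,\Phib)$ are, up to numerical factors and repetitions, the real and imaginary parts of all the entries of $U$. No entry of $\Phi$ has level $4$, and no entry of $\Phib$ is free.
\end{thm}

\begin{thm}\label{M2}
On $\ub=0$, the vector $\Phib$ is independent of $x$ and $\|\Phib\|_{H^{10}}\lesssim\ep$. On $x=x_0$, we have $\|\Phi\|_{H^7}+\|U\|_{H^6}\lesssim\ep$.
\end{thm}

\begin{thm}\label{M3}
Assume that
\begin{equation}\label{boot}
(1+q)\|U\|_{C^1}\le\tfrac12
\end{equation}
on every sphere. Then for each $s\ge4$, with a constant $C_s$ that depends only on $s$,
\begin{equation}\label{energy}
\sup\|U\|_{H^{s-1}}\le C_s\,\mathcal{I}_s,\qquad \mathcal{I}_s:=\sup_{x=x_0}\|\Phi\|_{H^s}+\sup_{\ub=0}\|\Phib\|_{H^s}.
\end{equation}
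Moreover, every derivative of $U$ in $(x,\ub,\theta)$ is bounded.
\end{thm}

\begin{thm}\label{M4}
If $\sup\|U\|_{H^6}\lesssim\ep$, then \eqref{bounds} and its pointwise version hold.
\end{thm}

\subsection{Proof of the main theorem}
We use the local theory of the characteristic problem in the following form.
\begin{thm}[\cite{Ren,Luk,CCW}]\label{local}
Let smooth characteristic data for \eqref{EMCSF}, satisfying the constraint equations, be given on $\{u=u_1,\ 0\le\ub\le1\}$ and on $\{\ub=0,\ u_1\le u\le u_2\}$. Then for some $\nu>0$ there is a smooth solution on $\{u_1\le u\le u_1+\nu,\ 0\le\ub\le1\}$ with these data. Up to gauge, the data determine this solution, as well as the derivatives of all orders of any smooth solution along $u=u_1$.
\end{thm}
This is due to Rendall \cite{Ren} near the corner, and to Luk \cite{Luk} along the whole of the hypersurfaces in vacuum. Section 5.2 of \cite{CCW} extends it to matter models that include the Einstein--Yang--Mills--Higgs equations, of which \eqref{EMCSF} is the abelian case. The solution is put in our gauge by solving eikonal and transport equations near $u=u_1$.

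\begin{proof}[Proof of Theorem \ref{main}]
Let $x_*\le4$ be maximal such that a smooth solution satisfying \eqref{boot} exists for $x_0\le x<x_*$. Theorems \ref{local} and \ref{M2} show that $x_*>x_0$, because $(1+q)\ep=\tau$ is small. Theorem \ref{M3} with $s=7$ and Theorem \ref{M2} give $\|U\|_{H^6}\lesssim\ep$. Hence
\[
(1+q)\|U\|_{C^1}\le C\tau\le\tfrac14.
\]
All derivatives of $U$ are bounded, so $U$ extends smoothly to $x=x_*$. There $\Om^2\ge\frac12$, and the $X_j$ still span the tangent planes of the spheres, since they solve the linear system in \eqref{frameeq}. So the solution extends smoothly to $x=x_*$.

If $x_*<4$, Theorem \ref{local} continues the solution smoothly past $x_*$, and \eqref{boot} persists for a while by continuity. This contradicts maximality, so $x_*=4$. Uniqueness follows from local uniqueness, and Theorem \ref{M4} gives the estimates.
\end{proof}

\section{The conformal equations}\label{seceq}
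In this section we prove Theorem \ref{M1}. Brackets denote antisymmetrization without a factor $\frac12$. For a symmetric tensor $P$ we put
\[
(g\wedge P)_{\mu\nu\la\kappa}=g_{\la[\mu}P_{\nu]\kappa}-g_{\kappa[\mu}P_{\nu]\la}.
\]

\subsection{Tensor equations}
\begin{df}
Regard a tensor $\xi$ as a $1$--form in one of its indices, or as a $2$--form in an antisymmetric pair of indices. We say that $\xi$ satisfies a \emph{Hodge system} in these indices if its divergence and its exterior derivative, both taken with $D$, have the form $\QQ_{w+1}+q\QQ_{w+1}$, where $w$ is the weight of $\xi$.
\end{df}

\begin{prop}\label{conformal}
We have
\begin{align}
R&=xY-g\wedge N+\QQ_2,\label{Req}\\
\nab_{[\mu}N_{\nu]\la}&=Y_{\mu\nu\la\kappa}n^\kappa+\QQ_1.\label{Neq}
\end{align}
Hodge systems hold for $V$ and $F$, for $Z$ in either index, for $G$ in its first index and in its last pair, and for $Y$ in either pair. The systems for $Y$ do not contain $q$.
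\end{prop}
\begin{proof}
\emph{Step 1: the curvature and $N$.} Let $p=\Re(\phi^\dag V)=\frac12d|\phi|^2$. Since $\Psi=\phi n+xV$, Einstein's equation gives the Schouten tensor $\Pb=\frac12(\Ric-\frac16\mathbf{R}\g)$ of $\g$ as
\begin{equation}\label{schouten}
\Pb=|\phi|^2n\otimes n+xS+x^2T,
\end{equation}
where
\begin{align*}
S_{\mu\nu}&=n_\mu p_\nu+n_\nu p_\mu-\tfrac13(n\cdot p)g_{\mu\nu},\\
T_{\mu\nu}&=\Re(V_\mu V_\nu^\dag)-\tfrac16V^\la V_\la^\dag g_{\mu\nu}+F_{\mu\la}{F_\nu}^\la-\tfrac14F_{\kappa\la}F^{\kappa\la}g_{\mu\nu}.
\end{align*}
Thus $S=\QQ_0$ and $T=\QQ_2$. The Schouten tensor of $g$ is
\[
\Pb-x^{-1}\nab n+\tfrac12x^{-2}(n\cdot n)g=\Pb-N.
\]
Hence $R=xY+g\wedge(\Pb-N)$, which is \eqref{Req}. Next,
\[
x\nab_{[\mu}N_{\nu]\la}=R_{\mu\nu\la\kappa}n^\kappa-n_{[\mu}N_{\nu]\la}.
\]
As $N_{\mu\kappa}n^\kappa=0$, the part $-g\wedge N$ of $R$ cancels the last term. As $n$ is null, the contraction of $g\wedge(n\otimes n)$ with $n$ vanishes. What remains is $x$ times the contraction of $Y+g\wedge(S+xT)$ with $n$. This is \eqref{Neq}.

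\emph{Step 2: the Weyl tensor.} The conformal covariance of the divergence of the Weyl tensor, and the Bianchi identity of $\g$, give
\[
x\nab^\kappa Y_{\mu\nu\la\kappa}=-\D_{[\mu}\Pb_{\nu]\la}.
\]
On $1$--forms, $\D_\mu\xi_\nu=\nab_\mu\xi_\nu+x^{-1}(n_\mu\xi_\nu+n_\nu\xi_\mu-g_{\mu\nu}\,n\cdot\xi)$. So for any symmetric $P$,
\[
\D_{[\mu}P_{\nu]\la}=\nab_{[\mu}P_{\nu]\la}+x^{-1}\big(n_{[\mu}P_{\nu]\la}-g_{\la[\mu}P_{\nu]\kappa}n^\kappa\big).
\]
For the three terms of \eqref{schouten}, this expression equals respectively
\begin{gather*}
2p_{[\mu}n_{\nu]}n_\la+x|\phi|^2N_{\la[\mu}n_{\nu]},\\
2n_{[\mu}S_{\nu]\la}-g_{\la[\mu}S_{\nu]\kappa}n^\kappa+x\nab_{[\mu}S_{\nu]\la},\\
x\big(3n_{[\mu}T_{\nu]\la}-g_{\la[\mu}T_{\nu]\kappa}n^\kappa\big)+x^2\nab_{[\mu}T_{\nu]\la}.
\end{gather*}
Now
\[
n_{[\mu}S_{\nu]\la}=n_{[\mu}p_{\nu]}n_\la-\tfrac13(n\cdot p)\,n_{[\mu}g_{\nu]\la},\qquad S_{\nu\kappa}n^\kappa=\tfrac23(n\cdot p)\,n_\nu.
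\]
Therefore the terms without a factor $x$ add up to zero. In the other terms we substitute $\nab n=xN$, $D\phi=V$, $DV=Z-\phi N$ and $\nab F=G$. No $q$ appears, because $S$ and $T$ are gauge invariant. Hence $\nab^\kappa Y_{\mu\nu\la\kappa}=\QQ_3$.

The left and right duals of $Y$ agree. So the exterior derivative of $Y$ is a double dual of its divergence, and is also a $\QQ_3$. The symmetry of $Y$ exchanges its two pairs.

\emph{Step 3: the Maxwell field.} The Maxwell operator is conformally covariant, and $\Im(\psi\Psi^\dag)=x^2\Im(\phi V^\dag)$. Hence
\[
dF=0,\qquad \nab^\mu F_{\mu\nu}=-q\,\Im(\phi V_\nu^\dag).
\]
Apply $\nab_\la$ to these equations and commute the derivatives. The commutators are contractions of $R\otimes F$, which is a $\QQ_3$ by \eqref{Req}. This gives the Hodge system for $G$ in its last pair. In the first index, the exterior derivative of $G$ is such a commutator. Its divergence is $\nab^\la G_{\la\mu\nu}=-\nab^\la G_{\mu\nu\la}-\nab^\la G_{\nu\la\mu}$, by $dF=0$, and both terms have just been treated.

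\emph{Step 4: the scalar field.} The wave equation reads $D^\mu\Psi_\mu=2x^{-1}n\cdot\Psi$. Insert $\Psi=\phi n+xV$ and use $n\cdot n=0$. Together with $[D_\mu,D_\nu]\phi=iqF_{\mu\nu}\phi$, this yields
\[
D^\mu V_\mu=-\phi\tr N,\qquad D_{[\mu}V_{\nu]}=iqF_{\mu\nu}\phi.
\]
This is the Hodge system for $V$. It says that $\tr Z=0$ and $Z_{[\mu\nu]}=iqF_{\mu\nu}\phi$. By \eqref{Req} and \eqref{Neq},
\[
D_{[\mu}Z_{\nu]\la}=R_{\mu\nu\la\kappa}V^\kappa+iqF_{\mu\nu}V_\la+V_{[\mu}N_{\nu]\la}+\phi\nab_{[\mu}N_{\nu]\la}=\QQ_3+q\QQ_3.
\]
Since $\tr Z=0$, contracting $\mu$ with $\la$ shows that $D^\mu Z_{\nu\mu}$ has the same form. Finally $D_\la Z_{[\mu\nu]}=q\QQ_2$, so the two indices of $Z$ may be exchanged in both statements.
\end{proof}

\subsection{Equations for the components}
We write $\equiv$ for equality modulo $\QQ+q\QQ$.

\begin{lem}\label{pairs}
Let $\xi$ satisfy a Hodge system, and suppress its remaining indices. In the case of a $1$--form,
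\begin{equation}\label{pair1}
X_\mp\xi_\pm\equiv X_j\xi_j,\qquad X_\pm\xi_j\equiv X_j\xi_\pm.
\end{equation}
In the case of a $2$--form,
\begin{equation}\label{pair2}
\begin{gathered}
X_\mp\xi_{\pm k}\equiv X_j\xi_{jk}+X_k(\tfrac12\xi_{\pm\mp}),\\
X_\pm\xi_{jk}\equiv X_j\xi_{\pm k}-X_k\xi_{\pm j},\qquad X_\pm(\tfrac12\xi_{\pm\mp})\equiv X_k\xi_{\pm k}.
\end{gathered}
\end{equation}
For $\xi=Y$ the error terms do not contain $q$.
\end{lem}
\begin{proof}
A component of $D_\mu\xi$ is $X_\mu$ applied to the component of $\xi$, up to contractions of $\Ga\otimes\xi$ and, for $V$ and $Z$, a term $iqA_\mu\xi$. So by \eqref{parseval}, the Hodge system for a $1$--form says that
\[
X_\mu\xi_\nu\equiv X_\nu\xi_\mu,\qquad \tfrac12(X_+\xi_-+X_-\xi_+)\equiv X_j\xi_j.
\]
This gives \eqref{pair1}. For a $2$--form it says that
\[
X_\la\xi_{\mu\nu}+X_\mu\xi_{\nu\la}+X_\nu\xi_{\la\mu}\equiv0,\qquad \tfrac12(X_+\xi_{-\nu}+X_-\xi_{+\nu})\equiv X_j\xi_{j\nu}.
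\]
The first equation of \eqref{pair2} combines the cases $(\la,\mu,\nu)=(-,+,k)$ and $\nu=k$. The second is the case $(\la,\mu,\nu)=(\pm,j,k)$, and the third is the case $\nu=\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M1}]
For each choice of sign, \eqref{pair1} couples $\xi_\pm$ with $(\xi_j)$, and the two right-hand sides have transposed coefficient matrices. In the same way, \eqref{pair2} couples $(\xi_{\pm k})$ with $\big((\xi_{jk})_{j<k},\frac12\xi_{\pm\mp}\big)$. We use both signs, for $Z$ and $G$ in their first index and for $Y$ in its first pair. This provides equations for all components of $Z,G,Y$.

The remaining unknowns satisfy transport equations. By \eqref{Neq} and the definition of curvature,
\begin{equation}\label{cartan}
X_\mu N_{\nu\la}-X_\nu N_{\mu\la}=-\tfrac12Y_{\mu\nu\la+}+\QQ_1,\qquad X_\mu\Ga_{\nu\kappa\la}-X_\nu\Ga_{\mu\kappa\la}=R_{\mu\nu\la\kappa}+\QQ_2.
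\end{equation}
Recall that $A_+=N_{+\mu}=\Ga_{+jk}=\Ga_{--k}=0$. Then \eqref{tensors} and \eqref{cartan} give
\begin{equation}\label{transport}
\begin{gathered}
X_+\phi=V_+,\qquad X_+V_\mu=Z_{+\mu}+\QQ_2,\\
X_+A_\mu=F_{+\mu}+\QQ_1,\qquad X_+F_{\mu\nu}=G_{+\mu\nu}+\QQ_2,\qquad X_+N_{\mu\nu}=\tfrac12Y_{+\mu+\nu}+\QQ_1,\\
X_+\Ga_{\mu jk}=R_{+\mu kj}+\QQ_2,\qquad X_-\Ga_{\mu-k}=R_{-\mu k-}+\QQ_2.
\end{gathered}
\end{equation}
Here $R$ is eliminated by \eqref{Req}. Equations for $\Om^2-1$, $B$ and $X_j$ are given by \eqref{frameeq}.

We put a quantity in $\Phi$ each time it occurs in this list differentiated along $X_-$, and in $\Phib$ each time it occurs differentiated along $X_+$ or $\pa_\ub$. Multiplying the $X_+$--equations by $\Om^2=1+(\Om^2-1)$ gives \eqref{system}. The systems \eqref{pair1} and \eqref{pair2} contain no $X_-$--derivative of $\xi_-$ or $\xi_{-k}$, and no $X_+$--derivative of $\xi_+$ or $\xi_{+k}$. This proves the last assertion.
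\end{proof}

\section{Estimates for the initial data}\label{secdata}
In this section we prove Theorem \ref{M2}. As in Chapter 2 of \cite{Chr}, the equations along the outgoing cone form a hierarchy. Each level costs one angular derivative.

\subsection{The incoming cone}
On $\ub=0$, the Minkowskian data and \eqref{dict2} give
\[
X_j=\ep\Theta_j,\qquad \Ga_{jkl}=\ep\,\gamma(\nab^\gamma_{\Theta_j}\Theta_k,\Theta_l),\qquad N_{jk}=-\tfrac12\ep^2(\delta_{jk}-\theta_j\theta_k).
\]
All other entries of $U$ vanish there, except possibly the free ones. For $\Ga_{-jk}$ this follows from $[X_-,X_j]=0$ and $\Ga_{j-k}=0$. For $Z$ and $G$ it follows from Lemma \ref{pairs} applied to $V$ and $F$, since $\phi,V,F$ vanish on the cone. For $Y$ it holds because $\Ric=0$ there, and the null structure equations then express each Weyl component other than $\alpha$ through the Ricci coefficients and their derivatives tangent to $\Hb_0$. This proves the first part of Theorem \ref{M2}.

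\subsection{The outgoing cone}
\begin{lem}\label{freedata}
On $H_{u_\infty}$ we have $\|\alpha,\nabs_4\bF,\nabs_4^2\psi\|_{10}\lesssim\La$.
\end{lem}
\begin{proof}
Here $\Om=1$, so $\pa_\ub\slg=2\chi$. The variation of the connection gives $[\dk,\nabs_4]\xi=\chi*\dk\xi+\dk\chi*\xi$, where $*$ denotes a sum of contractions. Therefore
\begin{equation}\label{comm}
\dk^i\nabs_4\xi=\nabs_4\dk^i\xi+\sum_{m\le i}\dk^m\chi*\dk^{i-m}\xi.
\end{equation}
We claim that $|\dk^i\chi|+|\nabs_4\dk^i\chi|\lesssim\La$ for $i\le10$. For $\hch$ this is \eqref{hyp}. For $\trch$ we use \eqref{ray}, in which $\Psi_4=\nabs_4\psi$. When $i=0$, this is a Riccati equation with initial value $2/|u_\infty|\le\La$ and source $O(\La^2)$, and $\La\le4\ep$ is small. When $i\ge1$, \eqref{comm} and induction give a linear equation for $\dk^i\trch$, with zero initial value, bounded coefficients and source $O(\La^2)$. The claim follows. In particular the spheres have area comparable to $|u_\infty|^2$.

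Now \eqref{hyp} and \eqref{comm} bound $\dk^i\nabs_4(\hch,\bF,\psi)$ by $C\La$. Using \eqref{comm} twice, we bound $\dk^i\nabs_4^2\psi$ in the same way. Finally, $\alpha$ is given by \eqref{shear}.
\end{proof}

\begin{lem}\label{triangular}
On $x=x_0$ we have $\Om=1$ and $\Ga_{+-k}=2xN_{-k}$. Every other entry $h$ of $U$ that is not free satisfies an equation
\[
\pa_\ub h=\sum c\,X_jh'+\mathcal{L}+\QQ+q\QQ.
\]
Here the $c$ are numerical constants, each $h'$ is an entry of level $\ell(h)-1$, and the polynomials involve only entries of level at most $\ell(h)$.
\end{lem}
\begin{proof}
The formula for $\Ga_{+-k}$ is \eqref{lapse}. For $B$ and $X_j$, the claim is visible in \eqref{frameeq}. For $A,\phi,V,F,N$ and $\Ga_{\mu jk}$ we use \eqref{transport}. For $\Ga_{j-k}$, \eqref{cartan} gives
\[
X_+\Ga_{j-k}=X_j\Ga_{+-k}+R_{+jk-}+\QQ_2.
\]
Lemma \ref{pairs} gives an $X_+$--equation for each component of a form other than $\xi_+$ or $\xi_{+k}$. By Proposition \ref{conformal}, it applies to each of $Z,G,Y$ in two ways, and only the components \eqref{free} are missed by both.

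It remains to check the levels. Let $h$ be a component of an object of weight $w$. In each of these equations, every monomial is a component of a contracted product of weight at most $w+1$. Among its uncontracted indices, the excess of minus signs over plus signs is one less than for $h$. By \eqref{parseval}, a contracted pair of indices does not change this excess. So the levels of the factors add up to at most $\ell(h)$. Levels are nonnegative, hence each is at most $\ell(h)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{M2}]
Let
\[
y(\ub)=\sum_h\|h(x_0,\ub)\|_{H^{10-\ell(h)}},
\]
where $h$ runs over the entries that have an equation in Lemma \ref{triangular}. We have seen that $y(0)\lesssim\ep$. Consider the largest interval starting at $\ub=0$ on which
\[
(1+q)y\le1,\qquad \max_j\|\ep^{-1}X_j-\Theta_j\|_{H^{10}}\le c.
\]
Since $\nab_{X_+}X_+=0$ and $\nab_{X_+}X_j$ is parallel to $X_+$, on this cone we have
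\[
xZ_{++}=\nabs_4^2\psi,\qquad xG_{++j}=-(\nabs_4\bF)_j,\qquad xY_{+j+k}=\alpha_{jk}.
\]
By Lemma \ref{freedata} and \eqref{equiv}, the free components are thus $O(\ep)$ in $H^{10}$. Each $H^{10-\ell}$ is an algebra, and $(1+q)(y+\ep)\le2$. So Lemma \ref{triangular} yields
\[
y(\ub)\lesssim\ep+\int_0^\ub(y+\ep)\,d\ub'.
\]
Hence $y\lesssim\ep$, and \eqref{frameeq} gives $\|X_j-\ep\Theta_j\|_{H^{10}}\lesssim\ep^2$. For small $\tau$ this improves both conditions, so the interval is $[0,1]$. The entries of $U$ have level at most $4$, and those of $\Phi$ have level at most $3$. The theorem follows.
\end{proof}

\section{Energy estimate}\label{secenergy}
In this section we prove Theorem \ref{M3}. Constants $C$ depend only on $s$.

\subsection{Angular derivatives}
Let $\Theta^I$ be a product of at most $m$ rotation fields, where $m\in\{s-1,s\}$. For functions $h,h'$ and a vector field $X$ on $\Sph$, the Moser inequalities state that
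\begin{equation}\label{moser}
\begin{aligned}
\|hh'\|_{H^m}&\le C\big(\|h\|_{L^\infty}\|h'\|_{H^m}+\|h\|_{H^m}\|h'\|_{L^\infty}\big),\\
\|[\Theta^I,X]h\|_{L^2}&\le C\big(\|X\|_{C^1}\|h\|_{H^m}+\|X\|_{H^m}\|h\|_{C^1}\big).
\end{aligned}
\end{equation}
By \eqref{boot}, it follows that $\|\mathcal{L}+\QQ+q\QQ\|_{H^m}\le C\|U\|_{H^m}$. Recall that $B$, $X_j$ and $\Om^2-1$ are entries of $U$. So $\Phi_I=\Theta^I\Phi$ and $\Phib_I=\Theta^I\Phib$ satisfy
\begin{equation}\label{commuted}
\begin{aligned}
(\pa_x+B)\Phi_I&=M^jX_j\Phib_I+f_I,\\
\pa_\ub\Phib_I&=\Om^2(M^j)^TX_j\Phi_I+\fb_I,
\end{aligned}
\qquad\quad \|f_I\|_{L^2}+\|\fb_I\|_{L^2}\le C\|U\|_{H^m}.
\end{equation}
These equations imply
\[
\Om^2(\pa_x+B)|\Phi_I|^2+\pa_\ub|\Phib_I|^2=2\Om^2X_j\big(\Phi_I\cdot M^j\Phib_I\big)+2\Om^2\Phi_I\cdot f_I+2\Phib_I\cdot\fb_I.
\]
We integrate over $(\Sph,\gamma)$, and integrate by parts in $B$ and $X_j$. By \eqref{boot} and \eqref{frameeq}, we have $\frac12\le\Om^2\le\frac32$, and $X_-(\Om^2)$ and the divergences of $B$ and $\Om^2X_j$ are bounded. Thus
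\[
E=\sum_{|I|\le s}\int_{\Sph}\Om^2|\Phi_I|^2,\qquad \underline{E}=\sum_{|I|\le s}\int_{\Sph}|\Phib_I|^2
\]
satisfy $\pa_xE+\pa_\ub\underline{E}\le C(E+\underline{E})$. Equivalently,
\[
\pa_x\big(e^{-C(x+\ub)}E\big)+\pa_\ub\big(e^{-C(x+\ub)}\underline{E}\big)\le0.
\]
Integrating over $[x_0,x]\times[0,\ub]\subset[0,4]\times[0,1]$, we obtain
\begin{equation}\label{flux}
\int_0^\ub\|\Phi(x,\ub')\|_{H^s}^2\,d\ub'+\int_{x_0}^x\|\Phib(x',\ub)\|_{H^s}^2\,dx'\le C\mathcal{I}_s^2.
\end{equation}

Now take $m=s-1$ and read \eqref{commuted} as two transport equations. The terms containing $M^j$ are controlled by \eqref{flux}. So $z=\|U\|_{H^{s-1}}$ satisfies
\[
z(x,\ub)\le C\mathcal{I}_s+C\int_{x_0}^xz(x',\ub)\,dx'+C\int_0^\ub z(x,\ub')\,d\ub'.
\]
Let $z_*$ be the maximum of $e^{-4C(x+\ub)}z$ over $[x_0,x_1]\times[0,1]$, where $x_1<x_*$. Then $z_*\le C\mathcal{I}_s+\frac12z_*$. This proves \eqref{energy}.

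\subsection{Null derivatives}
The data are smooth, so $\mathcal{I}_s$ is finite and $U$ is bounded in every $H^s$. Suppose that the derivatives of $U$ in $(x,\ub)$ of order at most $m$ are bounded in every $H^s$. Differentiating \eqref{system} $m$ times gives the same for all derivatives of order $m+1$, except $\pa_\ub^{m+1}\Phi$ and $\pa_x^{m+1}\Phib$.

Apply $\pa_\ub^{m+1}$ to the first equation of \eqref{system}. The result is a linear transport system for $\pa_\ub^{m+1}\Phi$ along $X_-$. Its coefficients and its source, which includes $M^jX_j\pa_\ub^{m+1}\Phib$, are bounded in every $H^s$. So are its data on $x=x_0$, and hence so is its solution. Applying $\pa_x^{m+1}$ to the second equation treats $\pa_x^{m+1}\Phib$ in the same way. Induction on $m$ completes the proof of Theorem \ref{M3}.\qed

\section{Decay estimates}\label{secdecay}
In this section we assume $\sup\|U\|_{H^6}\lesssim\ep$ and prove Theorem \ref{M4}. We write $h=O_s(\kappa)$ for $\|h\|_{H^s}\lesssim\kappa$. Then
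\begin{equation}\label{sizes}
X_jU=O_5(\ep^2),\qquad \QQ=O_6(\ep^2),\qquad q\QQ=O_6(\ef\ep).
\end{equation}
By \eqref{frameeq}, $X_j=\ep\Theta_j+O_6(\ep^2)$. So \eqref{equiv} applies with $s=6$, and we may use the notation $O_s$ for tensors as well. By \eqref{moser} and Gr\"onwall's inequality, for $3\le s\le6$,
\begin{equation}\label{xtransport}
\|h(x,\ub)\|_{H^s}\lesssim\|h(x_0,\ub)\|_{H^s}+\int_{x_0}^x\|X_-h(x',\ub)\|_{H^s}\,dx'.
\end{equation}

\subsection{Estimates for the conformal variables}
\begin{prop}\label{improved}
The components of $Y$ and $N$ of positive level are $O_5(\ep^2)$. The components of $F$ and $V$ of positive level are $O_5(\tau\ep)$. Moreover,
\begin{gather}
\Ga_{+-k}=O_5(\ep^2x),\qquad B=O_5(\ep^3x),\qquad \log\Om,\ \pa_\ub\log\Om=O_5(\ep^2x^2),\label{imp1}\\
\pa_x(N_{jk},F_{+j},V_+)=O_5(\tau\ep).\label{imp2}
\end{gather}
\end{prop}
\begin{proof}
The components of $Y,F,V$ of positive level vanish on $\ub=0$, and Lemma \ref{pairs} gives each of them an $X_+$--equation. By \eqref{sizes}, the right-hand side is $O_5(\ep^2)$ for $Y$, and $O_5(\tau\ep)$ for $F$ and $V$. We integrate in $\ub$. Then \eqref{transport} gives $\pa_\ub N_{-\mu}=O_5(\ep^2)$, and so $N_{-\mu}=O_5(\ep^2)$.

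By \eqref{transport} and \eqref{Req},
\[
X_-\Ga_{+-k}=xY_{-+k-}+2N_{-k}+\QQ=O_5(\ep^2).
\]
On $x=x_0$ we have $\Ga_{+-k}=2x_0N_{-k}$, so \eqref{xtransport} gives $\Ga_{+-k}=O_5(\ep^2x)$. Now \eqref{frameeq} gives $\pa_\ub B=O_5(\ep^3x)$, and shows that
\[
X_-\log\Om=-\tfrac12xN_{--},\qquad X_-(\pa_\ub\log\Om)=-\tfrac12x\,\pa_\ub N_{--}-(\pa_\ub B)(\log\Om)
\]
are both $O_5(\ep^2x)$. Integrating from zero data proves \eqref{imp1}.

Finally, \eqref{cartan} gives $X_-N_{jk}=X_jN_{-k}-\frac12Y_{-jk+}+\QQ=O_5(\ep^2)$. Lemma \ref{pairs} shows that $X_-F_{+j}$ and $X_-V_+$ are $O_5(\tau\ep)$. Since $BU=O_5(\ep^2)$, this proves \eqref{imp2}.
\end{proof}

\subsection{Estimates for the original variables}
\begin{proof}[Proof of Theorem \ref{M4}]
Recall that $\ep x=\La=\af|u|^{-1}$ and $\ep^2x=|u|^{-1}$. By \eqref{dict1} and Proposition \ref{improved}, we have the following bounds in $\|\cdot\|_5$.
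\begin{itemize}
\item The quantities $\alpha,\bF,\Psi_4,\psi,\Asl$ are $O(\La)$, and $\A_3$ is $O(\La^2)$.
\item The Weyl components $\beta$, $(\rho,\sigma)$, $\bb$, $\ab$ are $O(\La^\ell|u|^{-1})$, with $\ell=1,2,3,4$ respectively.
\item The quantities $\rhoF,\siF,\Psisl$ are $O(\tau\La^2)$, and $\bbF,\Psit_3$ are $O(\tau\La^3)$.
\end{itemize}
In the same way, \eqref{dict2} and \eqref{imp1} give
\begin{gather*}
\chi=O_5(\La),\qquad \eta,\ \etab,\ \zeta,\ \Om\chib+|u|^{-1}\slg=O_5(\La|u|^{-1}),\\
\omb=O_5(\La^2|u|^{-1}),\qquad \om,\ \log\Om=O_5(\La^2).
\end{gather*}
Next, $\|\bbb\|_5\lesssim|u|\La^2\|B\|_{H^5}\lesssim\La|u|^{-1}$, and \eqref{tildes} gives $\Psi_3=O_5(\La|u|^{-1})$. Also $(\nabs_4\bF)_j=\Om X_+(x\Om F_{j+})=O_5(\La)$ by \eqref{transport}.

Only the expansions remain. The right-hand side of \eqref{ray} is $O_5(\La^2)$, so $\trcht=O_5(a|u|^{-2})$. The bounds above give
\begin{equation}\label{Ebound}
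\EE=O_4(a|u|^{-3}).
\end{equation}
So the right-hand side of \eqref{cross} is $2|u|^{-2}+O_4(a|u|^{-3})$, and
\[
\Om\trchb=-\frac2{|u|}+\frac{2\ub}{|u|^2}+O_4\Big(\frac a{|u|^3}\Big)=-\frac2{|u|+\ub}+O_4\Big(\frac a{|u|^3}\Big).
\]
This proves \eqref{bounds}. The pointwise bounds follow from \eqref{equiv} and the Sobolev inequality.
\end{proof}

\subsection{The norms of Shen and Wan}
The proof of Theorem \ref{main} is now complete. The norms $\mathcal{G},\mathcal{W},\mathcal{T}$ of \cite[Section 3.2]{SW} also involve some auxiliary quantities that we have not needed. With $\mathbf{K}$ the Gauss curvature of $\slg$, these are
\begin{gather*}
\mu=\mathbf{K}-|u|^{-2}-\sdiv\eta,\qquad \underline{\mu}=\mathbf{K}-|u|^{-2}-\sdiv\etab,\\
\varkappa=\nabs\om+{}^*\nabs\,{}^*\om-\tfrac12\beta,\qquad \underline{\varkappa}=\nabs\omb-{}^*\nabs\,{}^*\omb+\tfrac12\bb,
\end{gather*}
and the mean-free part $\check\mu$ of $\mu$. Here $e_3({}^*\om)=e_4({}^*\omb)=\frac12\sigma$, with zero data on $H_{u_\infty}$ and $\Hb_0$ respectively.

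\begin{cor}\label{swnorms}
With the conventions of Remark \ref{corrections}, we have $\mathcal{G}+\mathcal{W}+\mathcal{T}\lesssim1$.
\end{cor}
\begin{proof}
Integrating the bound for $\sigma$ shows that ${}^*\om$ and ${}^*\omb$ obey the bounds \eqref{bounds} for $\om$ and $\omb$. Hence $\varkappa$ and $\underline{\varkappa}$ obey, in $\|\cdot\|_3$, the bounds for $\beta$ and $\bb$.

For $\mu$, put $\Xi=\sdiv(\Om\chi)-\nabs(\Om\trch)$. The variation of the Gauss curvature, and the equation for $\nabs_4\eta$ combined with the Codazzi equation, read
\[
(\pa_\ub+\Om\trch)\mathbf{K}=\sdiv\Xi,\qquad \pa_\ub\eta=\Xi+\Om\trch\,\etab-\Om\Ric(e_4,\cdot),
\]
where $\pa_\ub$ acts as a Lie derivative. Therefore
\[
(\pa_\ub+\Om\trch)(\mathbf{K}-\sdiv\eta)=\sdiv\big(2\Om\hch\cdot\eta-\Om\trch\,\etab+\Om\Ric(e_4,\cdot)\big).
\]
The tangential part of $\Ric(e_4,\cdot)$ is bilinear in $(\bF,\Psi_4)$ and $(\rhoF,\siF,\Psisl)$. So the right-hand side is $O_3(a^{\frac32}|u|^{-4})$ by \eqref{bounds}. Since $\Om\trch=2|u|^{-1}+O_4(a|u|^{-2})$, integration gives
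\[
\mu=-2\ub|u|^{-3}+O_3(a^{\frac32}|u|^{-4}).
\]
Thus $\check\mu=O_3(a^{\frac32}|u|^{-4})$, and $\underline{\mu}=\mu+2\sdiv\zeta=O_3(\af|u|^{-3})$.

In \cite{SW}, the sphere norm with $m$ derivatives of a quantity $\xi$ of signature $s_2$ is $|u|\La^{-2s_2}\|\xi\|_m$. The flux norms are $L^2$--norms of this expression for the measures $d\ub$ and $a|u|^{-2}du$, both of mass at most $4$. So it suffices to bound the sphere norms. We take $m=3$ for $\check\mu,\underline{\mu},\varkappa,\underline{\varkappa}$, and $m=4$ otherwise. Our estimates give the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c}
\text{quantity}&\text{bound for the sphere norm}\\ \hline
\hch,\ \alpha,\ \bF,\ \nabs_4\bF,\ \Psi_4,\ \psi,\ \Asl,\ \A_3&\af\\
\rhoF,\ \siF,\ \bbF,\ \Psisl,\ \Psit_3&\tau\af\\
\hchb&\afd|u|\\
\trcht,\ \check\mu&a|u|^{-1}\\
\beta,\ \rho,\ \sigma,\ \bb,\ \eta,\ \etab,\ \om,\ \omb,\ {}^*\om,\ {}^*\omb,\ \trchbt,\ \underline{\mu},\ \varkappa,\ \underline{\varkappa}&1
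\end{array}
\]
These are the strongest bounds that $\mathcal{G},\mathcal{W},\mathcal{T}$ require of each quantity, except that the second row is required with $b^{-1}$ in place of $\tau$. The parameter $b$ of \cite{SW} satisfies $1\ll b\ll a^{\frac16}$ and $b^3e_0\ll1$. Hence $\tau\lesssim b^{-1}$.
\end{proof}

\section{Conclusion}\label{secconcl}
For a sphere $S$ of area $4\pi r^2$, the Hawking mass and the electric charge are
\[
m(S)=\frac r2\Big(1+\frac1{16\pi}\int_S\trch\trchb\Big),\qquad Q(S)=\frac1{4\pi}\int_S\rhoF.
\]
Integrals over $H_{u_\infty}$ are taken with respect to $d\ub$ and the area form of the spheres.

\begin{thm}\label{trapped}
In Theorem \ref{main}, the constants $a_0$ and $e_0$ can be chosen so that the following also holds.
\begin{enumerate}
\item Suppose that
\begin{equation}\label{lower}
\int_0^1|u_\infty|^2\big(|\hch|^2+|\bF|^2+|\Psi_4|^2\big)(u_\infty,\ub,\theta)\,d\ub\ge a\qquad\text{for all }\theta\in\Sph.
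\end{equation}
Then $S_{-\frac a4,1}$ is trapped, and $m(S_{u_\infty,1})\simeq a$.
\item If $\big|\int_{H_{u_\infty}}\Im(\psi\Psi_4^\dag)\big|\ge a$, then $|Q(S_{u_\infty,1})|\simeq\ef a$.
\end{enumerate}
\end{thm}
The proof occupies the next three subsections.

\subsection{Formation of a trapped surface}
By \eqref{dict1} and \eqref{dict2},
\[
|u|^2\FF=a^2\Om^2\big(4N_{jk}N_{jk}-2N_{jj}N_{kk}+2F_{+j}F_{+j}+2|V_+|^2\big).
\]
We have $U=O(\ep)$ and $\pa_x\Om=O(\ep)$. So \eqref{imp2} gives $|\pa_x(|u|^2\FF)|\lesssim a^2\tau\ep^2=\tau a$. For small $\tau$, \eqref{lower} therefore implies
\[
\int_0^1|u|^2\FF(u,\ub,\theta)\,d\ub\ge\tfrac34a\qquad\text{for all }u\text{ and }\theta.
\]
Integrating \eqref{ray} along $u=-\frac a4$, we find on $S_{-\frac a4,1}$ that
\[
\Om^{-1}\trch\le\frac8a-\frac{12}a<0.
\]
On the same sphere, $\trchb=-\frac8a+O(a^{-2})<0$ by \eqref{bounds}. So this sphere is trapped.

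\subsection{Hawking mass}
On $H_{u_\infty}$ we have $\Om=1$. Equations \eqref{ray} and \eqref{cross}, together with \eqref{bounds} and \eqref{Ebound}, give
\[
\pa_\ub\int_S\trch\trchb=\int_S\big(\trch\,\EE-\trchb\,\FF\big)=\frac2{|u_\infty|}\int_S\FF+O\Big(\frac a{|u_\infty|^2}\Big).
\]
The integral on the left equals $-16\pi$ at $\ub=0$. Since $\trch=O(|u|^{-1})$, the area form is $|u|^2(1+O(|u|^{-1}))$ times that of $\gamma$. Hence $\int_{H_{u_\infty}}\FF\simeq a$ by \eqref{hyp} and \eqref{lower}, and
\[
m(S_{u_\infty,1})=\frac1{16\pi}\int_{H_{u_\infty}}\FF+O(1)\simeq a.
\]

\subsection{Electric charge}
Maxwell's equation and Stokes' theorem on $H_{u_\infty}$ give
\[
4\pi Q(S_{u_\infty,1})=\ef\int_{H_{u_\infty}}\Im(\psi\Psi_4^\dag).
\]
The integral is $O(a)$ by \eqref{hyp}, and its modulus is at least $a$ by assumption. This completes the proof of Theorem \ref{trapped}.\qed

\section{Scaling argument}\label{secscaling}
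As in \cite{An,SW}, pulses of any width $\delta>0$ are obtained by a dilation. The map
\[
(\g,\A,\psi,\ef,u,\ub)\longmapsto(\delta^2\g,\ \delta\A,\ \psi,\ \delta^{-1}\ef,\ \delta u,\ \delta\ub)
\]
preserves \eqref{EMCSF} and the gauge. It multiplies the Ricci coefficients and the null components of $\F$ and $\Psi$ by $\delta^{-1}$, the Weyl components by $\delta^{-2}$, and the mass and the charge by $\delta$. Theorems \ref{main} and \ref{trapped} thus take the following form.\footnote{The powers of $\delta$ in the two hypotheses on $\psi$ are those dictated by the dilation. They differ from the ones printed in Section 10 of \cite{SW}.}

\begin{cor}
Let $a>a_0$, $0<\delta\ef<e_0$ and $u_\infty<-\frac{\delta a}4$. Consider smooth data that are Minkowskian along $\ub=0$ and satisfy, for $0\le\ub\le\delta$,
\[
\sum_{i\le10,\,k\le2}\afd|u_\infty|\,\big\|(\delta\nabs_4)^k(|u_\infty|\nabs)^i(\hch,\bF,\delta^{-1}\psi)\big\|_{L^\infty(S_{u_\infty,\ub})}\le C_0.
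\]
Then there is a unique smooth solution for $u_\infty\le u\le-\frac{\delta a}4$ and $0\le\ub\le\delta$, and it obeys the rescaled form of \eqref{bounds}. If the integral in \eqref{lower}, taken over $[0,\delta]$, is at least $\delta a$ for all $\theta$, then $S_{-\frac{\delta a}4,\delta}$ is trapped and $m(S_{u_\infty,\delta})\simeq\delta a$. If $\big|\int_{H_{u_\infty}}\Im(\psi\Psi_4^\dag)\big|\ge\delta^2a$, then $|Q(S_{u_\infty,\delta})|\simeq\delta^2\ef a$.
\end{cor}

\end{document}
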